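\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}
\title[Isometries and one-sided approximate identities]
{Isometries of operator algebras with a one-sided approximate identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher's Banach-Stone theorem describes the surjective complete
isometries between operator algebras with a right contractive approximate
identity. We describe all surjective linear isometries between such
algebras. Each is a Jordan isomorphism onto the target algebra with its
product twisted by a partial isometry. After composition with an isometric
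module map, it becomes a Jordan isomorphism followed by multiplication by a
Hilbert space isometry. A sixteen dimensional example shows that the module
map cannot be omitted, however the target is represented. We also show that
an algebra in this class is isometrically isomorphic to a left ideal in a
$C^*$-algebra if and only if its open unit ball is homogeneous. The proofs
rest on a description of the symmetric part of an operator algebra with a
right identity.
\end{abstract}

\maketitle

\section{Introduction and notation}

Operator algebras with a right contractive approximate identity (r.c.a.i.)
include both the unital operator algebras and the closed left ideals of
$C^*$-algebras. In \cite{Bl} Blecher proved two theorems about this class
whose hypotheses involve all the matrix norms. The first is a Banach-Stone
theorem: a surjective {\em complete} isometry $\varphi : A \to B$ has the
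form $\pi(\cdot)u$, where $\pi$ is an algebra isomorphism and $u$ is a
partial isometry (\cite{Bl}, Theorems 3.1, 3.2 and 3.5, and the discussion
following the last of these). The second says that an algebra in the class
which is {\em completely} isometric to a ternary ring of operators (TRO) is
a left ideal in a $C^*$-algebra (\cite{Bl}, Theorem 2.18). Here we prove
versions of both theorems in which only the Banach space norm is used.

For two-sided identities such results are known. Kadison \cite{Kad} treated
isometries of $C^*$-algebras, Arazy and Solel \cite{AS} those of unital
operator algebras, and Blecher and Neal \cite[\S 3]{BN} those of
approximately unital Jordan operator algebras. A characterization of
$C^*$-algebras without matrix norms is given in \cite{ECP}. In the one-sided
case, isometries of left ideals in $C^*$-algebras are covered by the work of
Harris \cite{Ha} and Solel \cite{So} on TROs and $C^*$-modules; see also
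\cite{HW}. For general one-sided algebras, the results that we know of,
among them those of \cite{KP, Kan}, depend on the operator space structure.

A small example shows what is different here. The matrices
\begin{equation} \label{small}
\begin{bmatrix} \lambda & 0 & 0 \\ 0 & \lambda & 0 \\ x_1 & x_2 & 0
\end{bmatrix}, \qquad \lambda, x_1, x_2 \in \C ,
\end{equation}
form an operator algebra $B$ with a right identity of norm 1. The norm of
this matrix is $(|\lambda|^2 + |x_1|^2 + |x_2|^2)^{1/2}$, so $B$ is a Hilbert
space. Hence some isometry of $B$ takes the right identity to the matrix
unit $u = E_{31}$, although $u^* B \not\subset B$. Thus the Hilbert space
adjoint of $u$ is not the right object, and a substitute for $z \mapsto u^*z$
must be extracted from the geometry of the unit ball.

In \S 2 we construct this substitute, which we write as
$z \mapsto \ip{u}{z}$. It is defined for every $u$ in the symmetric part
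$S(A)$ of an algebra $A$ with a right identity of norm 1, and the main point
is that it is a right $A$-module map. It follows that $S(A)$ is a subalgebra
which is isometrically isomorphic to a left ideal in a $C^*$-algebra
(Theorem \ref{sym}). For unital $A$ this reduces to the theorem of Arazy and
Solel that $S(A) = A \cap A^*$. We deduce that an operator algebra with
r.c.a.i.\ is isometrically isomorphic to a left ideal in a $C^*$-algebra
precisely when its open unit ball is homogeneous (Theorem \ref{ideal}). In
contrast, the holomorphic characterizations in \cite{NR1} use the balls of
the matrix spaces.

In \S 3 we prove the Banach-Stone theorem (Theorem \ref{BS}). Every surjective
linear isometry $\varphi : A \to B$ between operator algebras with r.c.a.i.\
satisfies
$$ \varphi(a^2) = \varphi(a) \ip{u}{\varphi(a)}, \qquad a \in A, $$
where $u$ is the image of the right identity of $A^{**}$. Moreover
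$$ g \circ \varphi = \pi(\cdot) V , $$
where $\pi$ is an isometric Jordan isomorphism onto an operator algebra, $V$
is a Hilbert space isometry, and $g$ is an isometric right module map on
$B^{**}$. One consequence is that finite dimensional algebras in our class are
linearly isometric only if they are isometrically Jordan isomorphic.

The factor $g$ has no counterpart in \cite{Bl}. For the algebra (\ref{small})
it can be avoided, by representing $B$ as the first column of $M_3$. One
would like to know whether a change of isometric representation always
removes it. In \S 4 we show that this is false, even in finite dimensions.

\vspace{3 mm}

We now fix notation and recall the results that we shall use. Spaces and
linear maps are complex. An operator algebra is a norm closed subalgebra $A$
of some $B(H)$, and its diagonal is the $C^*$-algebra
$\Delta(A) = A \cap A^*$. We write $L_a$ and $R_a$ for left and right
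multiplication by $a$. A Jordan homomorphism is a linear map which preserves
squares. The bidual $A^{**}$ is a weak* closed subalgebra of a von Neumann
algebra \cite[\S 2.5]{BLM}, so $\Delta(A^{**})$ is a $W^*$-algebra. If $A$ has
an r.c.a.i.\ then $A^{**}$ has a unique right identity of norm 1
\cite[Lemmas 2.7 and 2.8]{Bl}, which is the weak* limit of every r.c.a.i.
Passing to opposite algebras gives left-handed versions of all our results.

A bounded operator $T$ on a Banach space $E$ is {\em Hermitian} if
$\exp(itT)$ is an isometry for all real $t$. Such operators form a closed
real subspace. If $T$ is Hermitian and $\chi(z) = \|\chi\| = \|z\| = 1$, then
$\chi(Tz)$ is real. If $T_1, T_2$ are Hermitian then
$\|T_j\| \le \|T_1 + iT_2\|$. The Vidav-Palmer theorem states that a unital
Banach algebra spanned by its Hermitian elements is a $C^*$-algebra, with the
involution $(T_1 + iT_2)^\dagger = T_1 - iT_2$. See \cite{BD} for these facts.

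Kaup and Upmeier \cite{KU} showed that the orbit of $0$ under the
biholomorphic automorphisms of the open unit ball of $E$ is the open unit
ball of a closed subspace $S(E)$, the {\em symmetric part} of $E$. An element
$a$ lies in $S(E)$ exactly when there is a continuous homogeneous quadratic
polynomial $z \mapsto \{z,a,z\}$ such that the vector field $a - \{z,a,z\}$
is complete on the ball. This polynomial is unique, and is conjugate linear
in $a$. We write $\{x,a,y\}$ for its symmetric bilinear form. The following
facts are standard; see \cite{KU, BKU, Ar}, or the summary in
\cite[\S 1.2]{NR2}.

\begin{itemize}
\item[(S1)] A surjective linear isometry $\varphi : E \to E'$ maps $S(E)$ onto
$S(E')$, and $\varphi\{x,a,y\} = \{\varphi x, \varphi a, \varphi y\}$.
\item[(S2)] If $T$ is Hermitian then $T S(E) \subset S(E)$, and
$$T\{x,a,y\} = \{Tx,a,y\} - \{x,Ta,y\} + \{x,a,Ty\}.$$
\item[(S3)] For $a,b \in S(E)$, the operator
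$z \mapsto \{a,b,z\} + \{b,a,z\}$ is Hermitian.
\item[(S4)] If $E$ is a closed subspace of $B(H)$, $a \in E$, and
$za^*z \in E$ for all $z \in E$, then $a \in S(E)$ and $\{z,a,z\} = za^*z$.
\item[(S5)] The open unit ball of $E$ is homogeneous if and only if $S(E)=E$,
that is, if and only if $E$ is a $JB^*$-triple \cite{Kaup}. In this case
$S(E^{**}) = E^{**}$, and the triple product of $E^{**}$ extends that of $E$
\cite{Di}.
\end{itemize}

\noindent Item (S2) is the derivative of (S1). Item (S4) holds because the
field $a - za^*z$ is complete on the ball of $B(H)$ and is tangent to $E$.
The idea of applying this theory to operator algebras comes from \cite{AS}.
Elementary isometries are used to compute $\{x,a,y\}$ in \cite{NR2} as well.

\section{General results and lemmata}

Up to and including Theorem \ref{sym}, $A \subset B(H)$ is an operator algebra
with a right identity $e$ of norm 1. Then $e$ is an orthogonal projection,
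and it is the identity of $\Delta = \Delta(A)$. We have
$$ A = D \oplus X, \qquad D = eA, \quad X = (1-e)A . $$
We will often use that $AX = 0$, that $XA \subset X$, and that $zw = z(ew)$
for $z,w \in A$. Put $X_s = S(A) \cap X$.

If $h \in \Delta$ is selfadjoint then $L_h$ and $R_h$ are Hermitian on $A$. By
(S4), $\Delta \subset S(A)$ and $\{z,h,z\} = zh^*z$ for $h \in \Delta$. In
particular $\{z,e,z\} = z^2$. For a unit vector $\xi \in eH$ let
$\omega_\xi(z) = (z\xi,\xi)$. These functionals vanish on $X$, separate the
points of $D$, and satisfy $\omega_\xi(e) = \|\omega_\xi\| = 1$.

The first lemma is an adaptation of the unital case in \cite{AS}.

\begin{lemma} \label{diag}
If $T$ is a Hermitian operator on $A$ then $eT(e)$ is a selfadjoint element of
$\Delta$. Moreover $S(A) = \Delta \oplus X_s$.
\end{lemma}

\begin{proof}
The first assertion holds since every $\omega_\xi(Te)$ is real. By (S2), $S(A)$
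is invariant under $L_e$. So it remains to show that any $a \in S(A) \cap D$
lies in $\Delta$. Put $b = e\{e,a,e\} \in A$. Applying the first assertion to
the operator $\{a,e,\cdot\} + \{e,a,\cdot\}$, we see that $a + b$ is
selfadjoint. Replacing $a$ by $ia$ shows that $i(a-b)$ is selfadjoint. Hence
$a = b^*$.
\end{proof}

\begin{lemma} \label{herm}
An element $a \in X$ lies in $X_s$ if and only if there is a bounded linear
map $\Lambda : A \to D$, vanishing on $D$, such that $L_a + \Lambda$ is
Hermitian. Such a map is unique, and equals $\Lambda_a = 2\{e,a,\cdot\}$. If
$a \in X_s$ and $h \in \Delta$, then $ah \in X_s$ and
$\Lambda_{ah} = h^*\Lambda_a$. Also
\begin{equation} \label{quad}
\{z,a,z\} = z\Lambda_a(z) + \Lambda_a(z)z - \Lambda_a(z^2), \qquad z \in A .
\end{equation}
\end{lemma}

\begin{proof}
If $\Lambda$ exists then $a = (L_a + \Lambda)e \in S(A)$ by (S2). The difference
$N$ of two such maps is Hermitian with $N^2 = 0$. So $Id + itN$ is an isometry
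for all real $t$, and $N = 0$.

Conversely let $a \in X_s$. Since $ea = 0$, (S2) with $T = L_e$ gives
$$ e\Lambda_a(z) = \Lambda_a(z) + \Lambda_a(ez). $$
For $z \in D$ this reads $e\Lambda_a(z) = 2\Lambda_a(z)$, so $\Lambda_a$
vanishes on $D$. The same equation then shows that $\Lambda_a$ maps into $D$.
Since $2\{a,e,z\} = az + za = az$, the operator $T = L_a + \Lambda_a$ is
Hermitian by (S3). As $Te = a$, (S2) yields
$$ T(z^2) = T(z)z + zT(z) - \{z,a,z\}, $$
which is (\ref{quad}) because $za = 0$.

If $w \in \Delta$ is unitary, then $Wz = (w + 1 - e)z$ defines a surjective
isometry of $A$, and $W^{-1}TW = L_{aw} + w^*\Lambda_a$. Thus $aw \in X_s$ and
$\Lambda_{aw} = w^*\Lambda_a$. The unitaries span $\Delta$, and $\Lambda_a$ is
conjugate linear in $a$, so we are done.
\end{proof}

In general $\Lambda_a(x) \neq a^*x$. The next lemma shows that the two
nevertheless agree on a large supply of states.

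\begin{lemma} \label{state}
Let $a \in X_s$ and $k = \Lambda_a(a)$. Then $k \in \Delta$ and $k \ge a^*a$.
For each unit vector $\xi \in eH$ there is a state $\omega'$ of $B(H)$ with
\begin{equation} \label{ext}
\omega'(d) = \omega_\xi(d), \qquad \omega'(a^*x) = \omega_\xi(\Lambda_a(x)),
\qquad d \in D, \ x \in X .
\end{equation}
Consequently $\|\Lambda_a\| \le 2\|a\|$, and $\Lambda_a(ad) = kd$ for all
$d \in D$.
\end{lemma}

\begin{proof}
We have $k = 2\{a,a,e\} \in D$, so $k$ is a selfadjoint element of $\Delta$ by
(S3) and Lemma \ref{diag}. Let $T = L_a + \Lambda_a$ and $u_t = \exp(itT)e$.
Since $Te = a$ and $T^2 e = k$,
$$ u_t = e + ita - \tfrac{t^2}{2} k + O(t^3), \qquad
u_t^*u_t = e - t^2(k - a^*a) + O(t^3). $$
As $u_t = u_te$ has norm 1, we have $u_t^*u_t \le e$. Hence $k \ge a^*a$.

The functional $\omega_\xi \circ \exp(-itT)$ on $A$ has norm 1 and takes the
value 1 at $u_t$. By the Hahn-Banach theorem it has the form
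$z \mapsto (\sigma(z)\eta,\zeta)$, where $\sigma$ is a unital
$*$-representation of $B(H)$ and $\eta,\zeta$ are unit vectors. Necessarily
$\zeta = \sigma(u_t)\eta$. Thus there is a state $\omega_t$ of $B(H)$ with
\begin{equation} \label{norming}
\omega_\xi(\exp(-itT)z) = \omega_t(u_t^*z), \qquad z \in A .
\end{equation}
Let $\omega'$ be a weak* cluster point of $\omega_t$ as $t \to 0$, $t \ne 0$.
Taking $z \in D$ in (\ref{norming}) gives the first half of (\ref{ext}). For
$z = x \in X$ we have $ex = 0$, and (\ref{norming}) becomes
$$ -it\,\omega_\xi(\Lambda_a(x)) = -it\,\omega_t(a^*x) + O(t^2). $$
Dividing by $t$ gives the second half.

By (\ref{ext}), the numerical radius of $\Lambda_a(x)$ is at most
$\|a\|\,\|x\|$. Since $\Lambda_a(z) = \Lambda_a((1-e)z)$, we get
$\|\Lambda_a\| \le 2\|a\|$. Taking $d = k$ and $x = a$ in (\ref{ext}) shows that
$\omega'$ annihilates the positive operator $k - a^*a$. So by the
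Cauchy-Schwarz inequality,
$$ \omega_\xi(kd - \Lambda_a(ad)) = \omega'((k - a^*a)d) = 0, \qquad d \in D. $$
Since $\xi$ was arbitrary, $\Lambda_a(ad) = kd$.
\end{proof}

\begin{lemma} \label{module}
If $a \in X_s$ then $\Lambda_a(zw) = \Lambda_a(z)w$ for all $z,w \in A$.
\end{lemma}

\begin{proof}
Write $\Lambda = \Lambda_a$ and $k = \Lambda(a)$. By Lemma \ref{state},
$\Lambda(az) = kz$ for all $z \in A$. Polarizing (\ref{quad}), and using
$Aa = 0$, we obtain
$$ 2\{a,a,z\} = a\Lambda(z) + zk + kz - \Lambda(az) = a\Lambda(z) + zk . $$
Thus $\Theta(z) = a\Lambda(z)$ is a difference of two Hermitian operators, and so
is Hermitian. It maps into $X$ and vanishes on $D$. In particular
$\Theta e = 0$, so $\Theta$ is a Jordan derivation by (S2).

Fix $x \in X$ and $d \in D$, and put $\delta = \Lambda(xd) - \Lambda(x)d \in D$.
It is enough to prove that $\delta = 0$. Applying $\Theta$ to $xd + dx = xd$
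gives $\Theta(xd) = \Theta(x)d$, that is, $a\delta = 0$. Therefore
$k\delta = \Lambda(a\delta) = 0$. For $\epsilon > 0$ let
$h = \epsilon(\epsilon e + k)^{-1} \in \Delta$. Then by Lemma \ref{herm},
$$ \delta = h\delta = \Lambda_{ah}(xd) - \Lambda_{ah}(x)d . $$
By Lemma \ref{state}, $\|\delta\| \le 4\|ah\|\,\|x\|\,\|d\|$, and
$\|ah\|^2 \le \|hkh\| \le \epsilon/4$. Letting $\epsilon \to 0$ gives
$\delta = 0$.
\end{proof}

For $b = h + a \in S(A)$, with $h \in \Delta$ and $a \in X_s$, we now define
$$ \ip{b}{z} = h^*z + \Lambda_a(z) \in eA, \qquad z \in A . $$
This is bounded, conjugate linear in $b$, and linear in $z$. For
$b,c \in S(A)$ we define an operator on $A$ by $\theta_{b,c}(z) = b\ip{c}{z}$.
Let $\Cc(A)$ be the norm closed span of these operators and $Id_A$.

\begin{theorem} \label{sym}
Let $A$ be an operator algebra with a right identity $e$ of norm $1$. Let
$b \in S(A)$, $h \in \Delta(A)$ and $z,w \in A$.
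\begin{enumerate}
\item $\ip{h}{z} = h^*z$ and $\ip{bh}{zw} = h^*\ip{b}{z}w$.
\item $\{z,b,z\} = z\ip{b}{z}$.
\item With this pairing and its original norm, $S(A)$ is a right Hilbert
$C^*$-module over $\Delta(A)$.
\item $\Cc(A)$ is a $C^*$-algebra in the operator norm. Each $G \in \Cc(A)$ is a
right $A$-module map which leaves $S(A)$ invariant, and
$\ip{Gb}{z} = \ip{b}{G^\dagger z}$.
\item $S(A)$ is a subalgebra of $A$, and $b \mapsto L_b$ is an isometric
isomorphism of $S(A)$ onto the left ideal $\Cc(A)L_e$. We have
$L_b^\dagger = \ip{b}{\cdot}$, and $\Delta(A)$ is mapped $*$-isomorphically onto
$L_e\Cc(A)L_e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (2) follow from Lemmas \ref{herm} and \ref{module} and (S4).

(3) Write $b = h + a$ as above and $k = \Lambda_a(a)$. By Lemma \ref{state},
$\ip{b}{b} = h^*h + k$ lies in $\Delta$ and dominates $h^*h + a^*a = b^*b$. On
the other hand (\ref{ext}) gives
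$\omega_\xi(\ip{b}{b}) = \omega'(b^*b) \le \|b\|^2$. So $\ip{b}{b} \ge 0$ and
$\|\ip{b}{b}\| = \|b\|^2$. By polarization, $\ip{b}{c} \in \Delta$ and
$\ip{b}{c}^* = \ip{c}{b}$ for $b,c \in S(A)$. Finally, $S(A)$ is closed.

(4) By (1), $\theta_{b,c}\theta_{b',c'} = \theta_{b\ip{c}{b'},c'}$, so $\Cc(A)$ is
a Banach algebra of right module maps preserving $S(A)$. By (2),
$$ \theta_{b,b} = 2\{b,b,\cdot\} - R_{\ip{b}{b}} , $$
which is Hermitian. By polarization, $\theta_{b,c} = T_1 + iT_2$ and
$\theta_{c,b} = T_1 - iT_2$ for Hermitian $T_1, T_2 \in \Cc(A)$. The span of the
Hermitian elements of $\Cc(A)$ is closed, and so is all of $\Cc(A)$. By the
Vidav-Palmer theorem $\Cc(A)$ is a $C^*$-algebra, with
$\theta_{b,c}^\dagger = \theta_{c,b}$. The last formula in (4) follows from (1)
and (3) when $G = \theta_{c,c'}$, and by linearity and continuity in general.

(5) If $b,c \in S(A)$ then $bc = b(ec) \in S(A)\Delta \subset S(A)$. We have
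$L_b = \theta_{b,e} = L_bL_e$, and $\|L_b\| = \|b\|$ because $be = b$. Hence
$L_b^\dagger = \theta_{e,b} = \ip{b}{\cdot}$. For $G \in \Cc(A)$ we have
$GL_e = L_{Ge}$, since $G$ is a module map. The assertions follow.
\end{proof}

If $A$ has only an r.c.a.i., we apply Theorem \ref{sym} to $A^{**}$. The next
lemma lets us return to $A$. A similar computation with squares is used in
\cite[\S 1]{BN} for Jordan multipliers.

\begin{lemma} \label{down}
Let $A$ be an operator algebra with r.c.a.i., and let $b \in S(A^{**})$. If
$x\ip{b}{x} \in A$ for all $x \in A$, then $x\ip{b}{y} \in A$ for all
$x,y \in A$.
\end{lemma}

\begin{proof}
Write $x \cdot y = x\ip{b}{y}$. By hypothesis $x \cdot y + y \cdot x \in A$ for
$x,y \in A$. Theorem \ref{sym} (1) then gives
$$ x \cdot y^2 = (x \cdot y + y \cdot x)y
- \big(y \cdot (xy) + (xy) \cdot y\big) + x(y \cdot y) \in A . $$
So it suffices to show that the squares span a dense subspace of $A$. Their
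span contains
$$ (x(yz) + (yz)x) - (y(zx) + (zx)y) + (z(xy) + (xy)z) = 2xyz , $$
and such products are dense since $A$ has an r.c.a.i.
\end{proof}

\begin{theorem} \label{ideal}
For an operator algebra $A$ with r.c.a.i., the following are equivalent:
\begin{itemize}
\item[(i)] The open unit ball of $A$ is homogeneous.
\item[(ii)] $A$ is linearly isometric to a TRO.
\item[(iii)] There is an isometric algebra isomorphism of $A$ onto a closed left
ideal in a $C^*$-algebra.
\end{itemize}
\end{theorem}

\begin{proof}
A closed left ideal is a TRO, so (iii) implies (ii). That (ii) implies (i)
follows from (S1), (S4) and (S5).

Assume (i). By (S5), $S(A^{**}) = A^{**}$, and $x\ip{y}{x} = \{x,y,x\} \in A$ for
$x,y \in A$. By Lemma \ref{down}, $x\ip{y}{z} \in A$ for all $x,y,z \in A$. By
Theorem \ref{sym} (5), $x \mapsto L_x$ is an isometric isomorphism of $A$ onto a
subalgebra $J$ of the $C^*$-algebra $\Cc(A^{**})$, and
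$L_xL_y^\dagger L_z = L_{x\ip{y}{z}}$. Thus $JJ^\dagger J \subset J$. It follows
that the closed span $\mathcal{E}$ of $JJ^\dagger$ is a $C^*$-algebra with
$\mathcal{E}J \subset J$. If $(e_t)$ is an r.c.a.i.\ for $J$ and $x \in J$, then
$xe_t^\dagger \to x$ by \cite[Lemma 2.9]{Bl}. So $J \subset \mathcal{E}$, and $J$
is a left ideal of $\mathcal{E}$.
\end{proof}

\noindent {\bf Remarks.} (1) The algebra (\ref{small}) satisfies these
conditions but is not completely isometric to a TRO. Indeed a three
dimensional Hilbertian TRO is a row or column space, whereas this algebra
contains both the row and the column space of dimension two. So it is not
covered by \cite[Theorem 2.18]{Bl}, and the isomorphism in (iii) cannot in
general be completely isometric.

(2) The two-sided theorem of \cite{ECP} is valid for Banach algebras, but
Theorem \ref{ideal} is not. Give $\ell^\infty_2$ the product $xy = y_1x$. Its
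ball is homogeneous, and $e = (1,0)$ is a right identity. A left ideal in a
$C^*$-algebra with a right identity $e$ of norm 1 such that $eA = \C e$ must be a
Hilbert space, which $\ell^\infty_2$ is not.

\section{The Banach-Stone theorem}

In this section $A$ and $B$ are operator algebras with r.c.a.i., and $e$ and $f$
are the right identities of norm 1 of $A^{**}$ and $B^{**}$. We regard $B^{**}$
as a subalgebra of some $B(H)$. The pairing $\ip{\cdot}{\cdot}$ is that of
$B^{**}$.

The first step is to move a partial isometry into the diagonal, where
$\ip{\cdot}{\cdot}$ is given by the Hilbert space adjoint.

\begin{lemma} \label{move}
Let $C$ be a unital $C^*$-algebra, and let $p \in C$ be a projection such that
$M = pCp$ is a $W^*$-algebra. For every partial isometry $u \in Cp$ there is an
isometry $g \in C$ with $gu \in M$. If $M$ is finite, then $g$ may be chosen to
be unitary, with $gu = u^*u$.
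\end{lemma}

\begin{proof}
Put $h = pu \in M$, $a = (1-p)u$ and $r = u^*u$. We claim that there are
isometries $s,t \in M$ with $sh = t|h|$. Let $h = w|h|$ be the polar
decomposition, and apply the comparison theorem to $p - w^*w$ and $p - ww^*$.
This gives a central projection $c$ of $M$ such that $cw$ extends to an
isometry $t_0$ of $cM$, and $(p-c)w^*$ extends to an isometry $s_0$ of
$(p-c)M$. Take $s = c + s_0$ and $t = t_0 + (p-c)$. If $M$ is finite, then $w^*$
extends to a unitary $s$, and we take $t = p$ instead.

Now $g_1 = s + (1-p)$ is an isometry, and $g_1u = t|h| + a$. Let $b = at^*$.
With respect to $p$ and $1-p$, the Julia matrix
$$ g_2 = \begin{bmatrix} (p - b^*b)^{1/2} & b^* \\
-b & (1 - p - bb^*)^{1/2} \end{bmatrix} $$
is a unitary in $C$. Since $h^*h + a^*a = r$, we have $a = ar$ and
$|h| = (p - a^*a)^{1/2}r$. Also $(p - b^*b)^{1/2}t = t(p - a^*a)^{1/2}$ and
$bb^* = aa^*$. Hence the two components of $g_2g_1u$ are
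$$ t(p - a^*a)r + ta^*a = tr \qquad \text{and} \qquad
-a|h| + a(p - a^*a)^{1/2} = 0 . $$
So $g = g_2g_1$ has the required properties.
\end{proof}

Call $u \in S(B^{**})$ {\em admissible} if $\ip{u}{u}$ is a projection and
$b\ip{u}{b} \in B$ for all $b \in B$. In this case, by Lemma \ref{down} and
Theorem \ref{sym} (1),
$$ b \cdot c = b\ip{u}{c} $$
is an associative product on $B$. We write $B_u$ for the Banach space $B$ with
this product. Note that $B_f = B$.

\begin{proposition} \label{twist}
Let $u$ be admissible. There is an isometric right $B^{**}$-module map
$g \in \Cc(B^{**})$ such that $v = g(u)$ is a partial isometry in
$\Delta(B^{**})$, with $v^*v = \ip{u}{u}$, and
$$ g(b \cdot c) = g(b)\,v^*g(c), \qquad b,c \in B . $$
Identify $H$ with the first summand of $H \oplus H$, and let
$V : H \to H \oplus H$ be the isometry $V\xi = (v\xi, (1 - v^*v)\xi)$. Then
$b \mapsto g(b)V^*$ is an isometric homomorphism of $B_u$ into
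$B(H \oplus H)$.
\end{proposition}

\begin{proof}
By Theorem \ref{sym} (5), $L_u$ is a partial isometry in $\Cc(B^{**})L_f$, and
$L_f\Cc(B^{**})L_f \cong \Delta(B^{**})$ is a $W^*$-algebra. Lemma \ref{move}
gives $g \in \Cc(B^{**})$ with $g^\dagger g = Id$, such that $gL_u = L_{g(u)}$
lies in this corner. That is, $v = g(u) \in \Delta(B^{**})$. The map $g$ is
isometric, since both $g$ and $g^\dagger$ are contractions. By Theorem
\ref{sym},
$$ \ip{u}{z} = \ip{gu}{gz} = v^*g(z), \qquad z \in B^{**} . $$
So $v^*v = \ip{u}{u}$, and $g(b\ip{u}{c}) = g(b)\ip{u}{c} = g(b)v^*g(c)$. The last
assertion follows because $V^*V = 1$ and the restriction of $V^*$ to $H$ is
$v^*$.
\end{proof}

The last step is the usual way of representing a product of the form $xv^*y$;
compare \cite{KP}.

\begin{theorem} \label{BS} {\rm (The Banach-Stone theorem for isometries.)}
Let $A$ and $B$ be operator algebras with r.c.a.i., let $\varphi : A \to B$ be a
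surjective linear isometry, and put $u = \varphi^{**}(e)$.
\begin{enumerate}
\item The element $u$ is admissible, and $\varphi$ is a Jordan isomorphism of $A$
onto $B_u$. That is,
$$ \varphi(a^2) = \varphi(a)\ip{u}{\varphi(a)}, \qquad a \in A . $$
Also $(z - u\ip{u}{z})(f - \ip{u}{u}) = 0$ for all $z \in B^{**}$.
\item There are an isometric right $B^{**}$-module map $g$ on $B^{**}$, an
isometry $V : H \to H \oplus H$, and an isometric Jordan isomorphism $\pi$ of $A$
onto a subalgebra of $B(H \oplus H)$, such that
$$ g \circ \varphi = \pi(\cdot)V \qquad \text{and} \qquad
\pi = (g \circ \varphi)(\cdot)V^* . $$
If $\ip{u}{u} = f$, then one may replace $H \oplus H$ by $H$, and $V$ by the
partial isometry $v = g(u) \in \Delta(B^{**})$, whose initial projection is $f$.
\end{enumerate}
Conversely, for every admissible $u$ the algebra $B_u$ is isometrically
isomorphic to an operator algebra, and any isometric Jordan isomorphism of $A$
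onto $B_u$ is a surjective linear isometry $A \to B$.
\end{theorem}

\begin{proof}
Write $\Phi = \varphi^{**}$, a surjective isometry. By (S1), $u \in S(B^{**})$.
By (S1) and Theorem \ref{sym} (2), for $a \in A^{**}$ we have
\begin{equation} \label{jordan}
\Phi(a^2) = \Phi\{a,e,a\} = \{\Phi(a),u,\Phi(a)\} = \Phi(a)\ip{u}{\Phi(a)} .
\end{equation}
Put $r = \ip{u}{u}$. Taking $a = e$ gives $u = ur$, so $r = r^2$ is a projection.
Taking $a \in A$ shows that $b\ip{u}{b} \in B$ for all $b \in B$. Thus $u$ is
admissible, and $\varphi$ is a Jordan isomorphism onto $B_u$.

The map $a \mapsto 2\{e,e,a\} = ea + a$ is one-to-one on $A^{**}$. Hence
$y \mapsto 2\{u,u,y\} = u\ip{u}{y} + yr$ is one-to-one on $B^{**}$. Since
$r\ip{u}{z} = \ip{ur}{z} = \ip{u}{z}$, this map annihilates
$y = (z - u\ip{u}{z})(f - r)$. So $y = 0$, and (1) is proved.

For (2), take $g$, $v$ and $V$ from Proposition \ref{twist}, and set
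$\pi(a) = g(\varphi(a))V^*$. If $v^*v = f$ then $g(b)v^*v = g(b)$ for $b \in B$,
so that $b \mapsto g(b)v^*$ is already an isometric homomorphism on $B_u$. The
converse is contained in Proposition \ref{twist}.
\end{proof}

\noindent {\bf Remarks.} (1) The last identity in (1) takes the place of the
relation $u^*u = f$ in \cite{Bl}, which can fail for isometries. Let $s$ be the
unilateral shift, $B = B(\ell^2)$ and $A = Bss^*$, and let $\varphi(a)$ be the
transpose of $as$. Then $u = s^*$ and $\ip{u}{u} = ss^* \ne 1$. The transpose on
$M_2$ shows, as usual, that `Jordan' cannot be omitted.

(2) If $B$ has a two-sided contractive approximate identity, then
$S(B^{**}) = \Delta(B^{**})$ by Lemma \ref{diag}. So $\ip{u}{z} = u^*z$, and we may
take $g = Id$. This is the setting of \cite{AS, BN}.

\vspace{3 mm}

The first corollary is the isometric counterpart of \cite[Corollary 3.6]{Bl}.
Its last assertion says that for algebras which are far enough from being
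two-sided, the Jordan isomorphism is automatically multiplicative.

\begin{corollary} \label{unital}
A surjective linear isometry $\varphi : A \to B$ is a Jordan homomorphism if and
only if $\varphi^{**}(e) = f$. In particular this is so if $\varphi$ takes some
r.c.a.i.\ of $A$ to an r.c.a.i.\ of $B$. If in addition $(1-f)B^{**}$ is a
faithful right module over $fB^{**}$, then $\varphi$ is an algebra isomorphism.
\end{corollary}

\begin{proof}
Let $\Phi = \varphi^{**}$. If $u = f$ then (\ref{jordan}) says that $\Phi$ is a
Jordan homomorphism. Conversely, if $\varphi$ is a Jordan homomorphism then so
is $\Phi$, by separate weak* continuity of the products. Then $u$ is a
projection with $u \le f$, and $z \mapsto uz + zu$ is one-to-one on $B^{**}$.
Taking $z = f - u$ gives $u = f$. The second assertion follows by taking weak*
limits.

Suppose that $u = f$. Applying $\Phi$ to $ea + ae = ea + a$ gives
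$\Phi(ea) = f\Phi(a)$. So $\Phi$ maps $X = (1-e)A^{**}$ onto $(1-f)B^{**}$. For
$x \in X$ and $a \in A^{**}$ we have $ax = 0$ and $\Phi(a)\Phi(x) = 0$, and
therefore $\Phi(xa) = \Phi(x)\Phi(a)$. Let $d = \Phi(ab) - \Phi(a)\Phi(b)$, with
$a,b \in A^{**}$. Since $(1-e)a$ and $xa$ lie in $X$, we get $(1-f)d = 0$ and
$\Phi(x)d = 0$. If the module is faithful, then $d = 0$.
\end{proof}

\begin{corollary} \label{finite}
Suppose that $\Delta(B^{**})$ is a finite $W^*$-algebra, and that
$\varphi : A \to B$ is a surjective linear isometry. Then there is a unitary
$g \in \Cc(B^{**})$ such that $g \circ \varphi^{**}$ is an isometric Jordan
isomorphism of $A^{**}$ onto $B^{**}$. In particular, two finite dimensional
operator algebras with right identities of norm $1$ are linearly isometric if
and only if they are isometrically Jordan isomorphic.
\end{corollary}

\begin{proof}
By Lemma \ref{move} there is a unitary $g$ with $g(u) = r$, where
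$r = \ip{u}{u}$. The surjective isometry $g \circ \varphi^{**}$ takes $e$ to $r$,
so $z \mapsto 2\{r,r,z\} = rz + zr$ is one-to-one on $B^{**}$. Hence $r = f$, and
$g \circ \varphi^{**}$ preserves squares by (S1).
\end{proof}

A single additional norm restores multiplicativity. Let $C_2(A)$ denote the
first column of $M_2(A)$.

\begin{corollary} \label{column}
Suppose that $\varphi : A \to B$ is a linear bijection which induces an isometry
$C_2(A) \to C_2(B)$. Then $\ip{u}{u} = f$, and $\varphi$ is an algebra isomorphism
of $A$ onto $B_u$. Thus $g \circ \varphi = \pi(\cdot)v$ for an isometric algebra
isomorphism $\pi$.
\end{corollary}

\begin{proof}
The map $\Phi = \varphi^{**}$ induces an isometry of $C_2(A^{**})$ onto
$C_2(B^{**})$. These are operator algebras with the product
$(a,b)(a',b') = (aa',ba')$, and with right identities $(e,0)$ and $(f,0)$. Apply
(S1) and Theorem \ref{sym} (2) to them, as in (\ref{jordan}), and read off the
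second entry. This gives a linear map $\Gamma : C_2(A^{**}) \to fB^{**}$ with
$\Phi(ba) = \Phi(b)\Gamma(a,b)$. Comparing the terms which are linear in $b$, we
get $\Phi(ba) = \Phi(b)\Gamma(a,0)$.

By (\ref{jordan}), the linear map $N(z) = \Gamma(\Phi^{-1}z,0) - \ip{u}{z}$
satisfies $zN(z) = 0$ for all $z \in B^{**}$. Taking $z = f$ gives $N(f) = 0$, and
then polarization gives $N(z) = fN(z) = 0$. So
$\Phi(ba) = \Phi(b)\ip{u}{\Phi(a)}$. Finally, take $a = e$ and $b = \Phi^{-1}(f)$
to see that $\ip{u}{u} = f$.
\end{proof}

\section{An isometry which is spatial in no representation}

We show here that the map $g$ in Theorem \ref{BS} cannot be dispensed with, even
if $B$ may be replaced by any isometrically isomorphic operator algebra, chosen
to suit $\varphi$. The example is defined by a family of representations whose
supremum norm has a symmetry that some members of the family lack.

Let $F = F_+ \oplus F_-$, where $F_\pm = \C^2$, with Euclidean norm $|\cdot|$. Put
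$\kappa(x) = |x_+|^2 - |x_-|^2$. We consider two families of pairs
$(\alpha,\beta)$ of positive semidefinite forms on $F$.
\begin{itemize}
\item $\F_1$ consists of the pairs $(\alpha_n,\alpha_n)$, where $n$ is a unit
vector with $\kappa(n) = 0$, and $\alpha_n(x) = |x|^2 - \frac12|(x,n)|^2$.
\item $\F_2$ consists of the pairs $(|\cdot|^2, |P\cdot|^2)$, where $P$ is the
orthogonal projection onto the graph of a contraction $T : F_+ \to F_-$.
\end{itemize}
For $x,y_0,y_1 \in F$ define
$$ \Psi(x,y_0,y_1) = \sup \{ \alpha(y_0) + \beta(y_1) - \alpha(x) :
(\alpha,\beta) \in \F_1 \cup \F_2 \}, $$
and let $\Psi_1$ be the same supremum taken over $\F_1$ alone.

\begin{lemma} \label{psi}
Let $Z$ be the span of $y_0$ and $y_1$. If $\kappa$ is negative definite on
$Z^\perp$, then
$$ \Psi(x,y_0,y_1) = \max\{\Psi_1(x,y_0,y_1),\ |y_0|^2 + |y_1|^2 - |x|^2\} . $$
Otherwise $\Psi(x,y_0,y_1) = \Psi_1(x,y_0,y_1)$. In particular $\Psi$ is symmetric
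in $y_0$ and $y_1$.
\end{lemma}

\begin{proof}
The orthogonal complement of the graph of $T$ is the two dimensional space
$\{(-T^*y,y) : y \in F_-\}$. If $\kappa$ is negative definite on $Z^\perp$, then,
since $\dim Z^\perp \ge 2$, the space $Z^\perp$ has this form for a contraction
$T$. So the projection onto $Z$ occurs in $\F_2$. It gives the value
$|y_0|^2 + |y_1|^2 - |x|^2$, and no member of $\F_2$ gives more.

Otherwise there is a unit vector $n'' \in Z^\perp$ with $\kappa(n'') \ge 0$. Let
$P$ be any projection occurring in $\F_2$. Choose a unit vector $n' \in \ker P$
orthogonal to $y_0$, with $\operatorname{Re}(n',n'') \ge 0$. Then
$\kappa(n') \le 0$. The segment from $n'$ to $n''$ avoids $0$ and contains a zero
of $\kappa$. Normalizing, we obtain a unit vector $n = sn' + tn''$ with
$\kappa(n) = 0$ and $s,t \ge 0$. Moreover $s^2 + t^2 \le |n|^2 = 1$. Thus
$(y_0,n) = 0$, and
$$ |(y_1,n)| \le |(y_1,n')| \le |(1-P)y_1| . $$
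It follows that $\alpha_n(y_0) = |y_0|^2$, $\alpha_n(y_1) \ge |Py_1|^2$ and
$\alpha_n(x) \le |x|^2$. So the value given by $P$ is at most
$\Psi_1(x,y_0,y_1)$.
\end{proof}

Fix orthonormal bases $b_0,b_1$ of $F_+$ and $b_0',b_1'$ of $F_-$. If $n$ is a
unit vector with $\kappa(n) = 0$, then $|n_\pm|^2 = \frac12$, and so
$\alpha_n(b_0) + \alpha_n(b_1) = \alpha_n(b_0') + \alpha_n(b_1') = \frac74$. By the
lemma,
\begin{equation} \label{values}
\Psi(0,b_0,b_1) = 2, \qquad \Psi(0,b_0',b_1') = \tfrac74 .
\end{equation}

Let $B$ be the sixteen dimensional algebra of linear maps on
$F \oplus \C \oplus F \oplus \C$ of the form
$$ z = \begin{bmatrix} \lambda_0 I & x_0 & 0 & 0 \\ 0 & \mu & 0 & 0 \\
\lambda_1 I & x_1 & 0 & 0 \\ \chi & \gamma & 0 & 0 \end{bmatrix}, $$
where $\lambda_0,\lambda_1,\mu,\gamma \in \C$, $x_0,x_1 \in F$, and $\chi$ is a
linear functional on $F$. For each $(\alpha,\beta) \in \F_1 \cup \F_2$, give this
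vector space the form $\alpha \oplus |\cdot|^2 \oplus \beta \oplus |\cdot|^2$. The
null vectors lie in the third summand, which $B$ annihilates, so dividing them
out gives a Hilbert space representation of $B$. Since
$\frac12|\cdot|^2 \le \alpha \le |\cdot|^2$ and $\beta \le |\cdot|^2$, the direct
sum of these representations is bounded. It is faithful, and we use it to
make $B$ an operator algebra. Explicitly, $\|z\| \le 1$ if and only if
\begin{equation} \label{ball}
\Psi(y,\ \lambda_0y + tx_0,\ \lambda_1y + tx_1) + |\mu t|^2 + |\chi(y) + \gamma t|^2
\le |t|^2
\end{equation}
for all $y \in F$ and $t \in \C$. If $x_0$, $x_1$ and $\gamma$ are the only nonzero
entries of $z$, then
\begin{equation} \label{col}
\|z\|^2 = \Psi(0,x_0,x_1) + |\gamma|^2 .
\end{equation}

Let $q$, $p$, $a$ and $c$ be the elements whose only nonzero entries are
$\lambda_0 = 1$, $\mu = 1$, $\lambda_1 = 1$ and $\gamma = 1$ respectively. Let $[x]$
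be the element whose only nonzero entry is $x_0 = x$. Then $p$ and $q$ are
orthogonal projections, and $e = q + p$ is a right identity of norm 1.

\begin{theorem} \label{example}
The map $\varphi : B \to B$ which interchanges the first and third rows is a
surjective linear isometry. There do not exist an isometric homomorphism
$\rho : B \to B(H)$ and a contraction $Y \in B(H)$ such that
$\psi = \rho \circ \varphi$ satisfies
$$ \psi(z^2) = \psi(z)\,Y\,\psi(z), \qquad z \in B . $$
In particular, for no such $\rho$ is there a factorization $\psi = \pi(\cdot)V$
with $V$ a contraction and $\pi = \psi(\cdot)V^*$ a Jordan homomorphism.
\end{theorem}

\begin{proof}
By (\ref{ball}) and Lemma \ref{psi}, $\varphi$ is an isometry. A factorization as
in the last sentence would give the displayed identity, with $Y$ the
restriction of $V^*$ to $H$. So suppose that $\rho$ and $Y$ exist. We suppress
$\rho$ from the notation, so that
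\begin{equation} \label{pol}
\varphi(zz' + z'z) = \varphi(z)Y\varphi(z') + \varphi(z')Y\varphi(z),
\qquad z,z' \in B .
\end{equation}
Being contractive idempotents, $p$, $q$ and $e$ are still orthogonal projections.

{\em Step 1: $a^*a = q$ and $a^*c = 0$.} Let $u = \varphi(e) = a + p$, so that
$\varphi(u) = e$. Taking $z = z' = u$ in (\ref{pol}) gives $eYe = p$. Taking
$z = e$ and $z' = u$ gives
$$ p + e = uYe + eYu = p + eYu . $$
So $eYu = e$. As $u = ue$ and $eY$ are contractions, this forces $eY = u^*$ and
$u^*u = e$. Finally take $z = u$ and $z' = c$. Since $uc + cu = c$, we get
$c = eYc + cYe = u^*c + c$, so that $u^*c = 0$. The claim follows, because
$a = uq$.

{\em Step 2: a form on $F$.} Let $z_0 = [b_0] + a[b_1] + c$. By (\ref{values}) and
(\ref{col}), $\|z_0\|^2 = 3$. Choose a state of $B(H)$ taking the value 3 at
$z_0^*z_0$, and pass to its GNS representation. Then $B$ acts contractively, the
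relations of Step 1 persist, and there is a unit vector $\eta$ with
$\|z_0\eta\|^2 = 3$. Since $z_0 = z_0p$, we have $\eta = p\eta$. Put
$\nu(x) = \|[x]\eta\|^2$ for $x \in F$.

If $z \in B$ has $\lambda_0 = \lambda_1 = \mu = 0$, then for $x \in F$ and
$t \in \C$,
$$ z([x]\eta + t\eta) = t[x_0]\eta + t\,a[x_1]\eta + (\chi(x) + \gamma t)\,c\eta . $$
By Step 1 and the relations $ea = ec = 0$, the three terms on the right are
mutually orthogonal, and $\|a[x_1]\eta\|^2 = \nu(x_1)$. Also $[x]\eta \perp \eta$.
Therefore
\begin{equation} \label{test}
|t|^2(\nu(x_0) + \nu(x_1)) + |\chi(x) + \gamma t|^2\|c\eta\|^2
\le \|z\|^2(\nu(x) + |t|^2) .
\end{equation}
Taking $x = 0$, and using (\ref{values}) and (\ref{col}), we find that
\begin{equation} \label{upper}
\nu(b_0) + \nu(b_1) \le 2, \qquad \nu(b_0') + \nu(b_1') \le \tfrac74,
\qquad \|c\eta\| \le 1 .
\end{equation}
But $\nu(b_0) + \nu(b_1) + \|c\eta\|^2 = \|z_0\eta\|^2 = 3$. Hence
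$\nu(b_0) + \nu(b_1) = 2$ and $\|c\eta\| = 1$.

{\em Step 3: $\nu(x) \ge 1$ for every unit vector $x \in F$.} Let $z$ have the
entries $\lambda_0 = \lambda_1 = \mu = 0$, $x_j = \frac12 b_j$,
$\chi = (\cdot,x)/\sqrt{10}$ and $\gamma = 3/\sqrt{20}$. By the Cauchy-Schwarz
inequality, $|\chi(y) + \gamma t|^2$ is bounded by each of
$$ \big(\tfrac15 + \tfrac45\big)\big(\tfrac12|y|^2 + \tfrac{9}{16}|t|^2\big)
\qquad \text{and} \qquad
\big(\tfrac1{10} + \tfrac9{10}\big)\big(|y|^2 + \tfrac12|t|^2\big) . $$
On $\F_1$ we have $\alpha(x_0) + \beta(x_1) = \frac{7}{16}$ and
$\alpha(y) \ge \frac12|y|^2$. On $\F_2$ we have
$\alpha(x_0) + \beta(x_1) \le \frac12$ and $\alpha(y) = |y|^2$. So (\ref{ball})
holds, and $\|z\| \le 1$. Now take $t = 3\sqrt2$ in (\ref{test}). Then
$\chi(x) + \gamma t = \sqrt{10}$, and we obtain $9 + 10 \le \nu(x) + 18$.

By Step 3, $\nu(b_0') + \nu(b_1') \ge 2$. This contradicts (\ref{upper}).
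\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} J. Arazy, {\em An application of infinite dimensional holomorphy to
the geometry of Banach spaces,} in Geometrical aspects of functional analysis,
Lecture Notes in Math. {\bf 1267}, Springer (1987), 122--150.

\bibitem{AS} J. Arazy and B. Solel, {\em Isometries of non-self-adjoint operator
algebras,} J. Funct. Anal. {\bf 90} (1990), 284--305.

\bibitem{Bl} D. P. Blecher, {\em One-sided ideals and approximate identities in
operator algebras,} J. Aust. Math. Soc. {\bf 76} (2004), 425--447. Numbered
references are to the version of November 2001, arXiv:math/0111189.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their
modules: an operator space approach,} Oxford University Press (2004).

\bibitem{BN} D. P. Blecher and M. Neal, {\em Contractive projections and real
positive maps on operator algebras,} arXiv:1905.05836.

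\bibitem{BD} F. F. Bonsall and J. Duncan, {\em Complete normed algebras,}
Springer (1973).

\bibitem{BKU} R. Braun, W. Kaup and H. Upmeier, {\em On the automorphisms of
circular and Reinhardt domains in complex Banach spaces,} Manuscripta Math.
{\bf 25} (1978), 97--133.

\bibitem{Di} S. Dineen, {\em Complete holomorphic vector fields on the second dual
of a Banach space,} Math. Scand. {\bf 59} (1986), 131--142.

\bibitem{ECP} K. El Amin, A. Morales Campoy and A. Rodr\'{\i}guez-Palacios,
{\em A holomorphic characterization of $C^*$- and $JB^*$-algebras,} Manuscripta
Math. {\bf 104} (2001), 467--478.

\bibitem{Ha} L. A. Harris, {\em Bounded symmetric homogeneous domains in infinite
dimensional spaces,} in Proceedings on infinite dimensional holomorphy, Lecture
Notes in Math. {\bf 364}, Springer (1974), 13--40.

\bibitem{HW} M.-H. Hsu and N.-C. Wong, {\em Inner products and module maps of
Hilbert $C^*$-modules,} arXiv:1402.6424.

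\bibitem{Kad} R. V. Kadison, {\em Isometries of operator algebras,} Ann. of Math.
{\bf 54} (1951), 325--338.

\bibitem{Kan} M. Kaneda, {\em Extreme points of the unit ball of an operator
space,} arXiv:math/0408235.

\bibitem{KP} M. Kaneda and V. I. Paulsen, {\em Quasi-multipliers of operator
spaces,} J. Funct. Anal. {\bf 217} (2004), 347--365.

\bibitem{Kaup} W. Kaup, {\em A Riemann mapping theorem for bounded symmetric
domains in complex Banach spaces,} Math. Z. {\bf 183} (1983), 503--529.

\bibitem{KU} W. Kaup and H. Upmeier, {\em Banach spaces with biholomorphically
equivalent unit balls are isomorphic,} Proc. Amer. Math. Soc. {\bf 58} (1976),
129--133.

\bibitem{NR1} M. Neal and B. Russo, {\em Operator space characterizations of
$C^*$-algebras and ternary rings,} Pacific J. Math. {\bf 209} (2003), 339--364.

\bibitem{NR2} M. Neal and B. Russo, {\em A holomorphic characterization of operator
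algebras,} Math. Scand. {\bf 115} (2014), 229--268.

\bibitem{So} B. Solel, {\em Isometries of Hilbert $C^*$-modules,} Trans. Amer.
Math. Soc. {\bf 353} (2001), 4637--4660.

\end{thebibliography}
\end{document}
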